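# Extreme mass ratio inspirals in dark matter halos: Resonant trapping and dephasing beyond dynamical friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark matter (DM) halo changes the gravitational wave (GW) phase of an extreme mass-ratio inspiral (EMRI). Once the halo redshift is absorbed into the masses, the effects computed so far grow at most as $q^{-1}\ln(1/q)$ at small mass ratio $q$. We show that collisionless halos produce a larger effect, of order $q^{-3/2}$, because the inspiral drags resonant islands through them. For quasicircular equatorial inspirals in Kerr, we prove that a phase-space volume at least of order $\sqrt q/\ln(1/q)$ stays trapped in co-orbital resonance. An isotropic spike whose distribution function decreases with energy then absorbs an energy at least of that order, whereas dynamical friction predicts $q\ln(1/q)$. This bound holds for a Newtonian primary and for a Kerr primary that does not accrete. For an Einstein cluster around an absorbing Schwarzschild black hole, we derive the leading dephasing caused by a shell of the halo, including the change in the GW flux. It scales as $q^{-3/2}$, occurs even if the secondary never enters the shell, and cannot be fitted by a vacuum template. All results are asymptotic in $q$.

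## I. Introduction

Massive black holes (BHs) may be surrounded by dense distributions of DM [1]. EMRIs, which LISA will follow for many thousands of orbits, are natural probes of these regions.

Gliorio, Berti, Maselli and Speeney [2] evolved circular EMRIs in Hernquist, Navarro-Frenk-White (NFW) and Einasto halos, modeled as Einstein clusters [3]. They assumed that no net energy flows into the matter. They found dephasings of tens to hundreds of radians, and concluded that the three models can usually be told apart.

The leading effect of an extended halo is, however, a constant redshift, which is degenerate with a rescaling of the masses [4,5]. This is visible in Table I of Ref. [2]. For a $10M_\odot$ secondary observed for one year, the dephasing grows between compactness $10^{-5}$ and $10^{-3}$ by amounts in the ratio $1:0.87:3.39$ for the three profiles. Their central potentials $\int4\pi\rho\,r\,dr$ are in the ratio $1:0.87:3.41$.

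What remains is proportional to the density $\rho$ near the BH. Corrections to the geodesics and to the GW flux give a dephasing of order $\rho/q$ [4–6]. Dynamical friction gives $(\rho/q)\ln\Lambda$, with $\ln\Lambda\sim\ln(1/q)$. Friction has been studied with halo feedback [7], with relativistic distribution functions [8], in Kerr [9,10], and as part of the self-force [11]. In all these treatments the power transferred to the halo is of order $q^2$, up to a logarithm.

In this paper we show that this is not the leading order. Near a resonance with the secondary, a DM particle behaves as a pendulum with a restoring force of order $q$. Radiation reaction shifts the resonance at a rate that is also of order $q$. The existence of trapped orbits therefore does not depend on $q$. These orbits fill islands of width $\sqrt q$ that migrate with the binary, and they exchange a power of order $q^{3/2}$.

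The mechanism is known elsewhere. It is the "dynamical feedback" on galactic bars of Tremaine and Weinberg [12], developed by Chiba [13], and it resembles the co-orbital mass deficit of migrating planets [14]. Test particles trapped by shrinking BH binaries were studied in Newtonian and post-Newtonian gravity in Ref. [15]. We also use Gardner's rearrangement argument [16] and the theory of passage through resonance [17].

We obtain three results. The first is a proof of co-orbital trapping in Kerr (Sec. III). The second is a lower bound on the energy absorbed by an entire spike, which excludes cancellations between trapped and untrapped particles (Sec. IV A). The third is a formula for the $q^{-3/2}$ dephasing in the halo model of Ref. [2] (Sec. IV B). The first two are theorems about the model of Sec. II, and the third is a leading-order asymptotic derivation. We use units $G=c=M=1$, where $M$ is the mass of the primary.

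## II. Theoretical formalism

### A. Background solution

We work to first order in the halo density, and then take $q\to0$. The halo redshift is absorbed into the masses. The background is then Kerr with spin $|a|<1$, where $a<0$ describes a retrograde secondary, and the DM consists of test particles.

We consider two kinds of halo.

- An *isotropic spike* has a mass density $f=F(E)$ in phase space, where $E$ is the specific energy. We take $F$ bounded, nonincreasing, and zero above some bound energy. Truncated Newtonian spikes with $\rho\propto r^{-\gamma}$ have $F\propto(-E)^{\gamma-3/2}$, and they qualify for $\gamma>3/2$. This includes the slope $7/3$ grown adiabatically from a Hernquist or NFW cusp [1].
- An *Einstein cluster* consists of particles on stable circular Schwarzschild geodesics with isotropically oriented planes.

### B. Gravitational and matter perturbations

The secondary follows a quasicircular equatorial orbit of radius $r_p(\tau)$ and phase $\phi_p$, with $\tau=qt$ and $\dot\phi_p=\Omega(\tau)>0$. For $0\le\tau\le\tau_1$ the radius decreases from $r_0$ to $r_1>r_{\rm isco}$.

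We use two standard properties of the metric. First, it has the multiscale form [18]

$$
g_{\alpha\beta}=g^{(0)}_{\alpha\beta}+q\,h_{\alpha\beta}(r,\theta,\phi-\phi_p,\tau)+O(q^2),\tag{1}
$$

and is smooth away from the secondary. Second, at a small proper distance $d$ from the secondary [19],

$$
h_{\alpha\beta}=\frac2d\left(g^{(0)}_{\alpha\beta}+2u^p_\alpha u^p_\beta\right)+O(1),\tag{2}
$$

where $u^p$ is its four-velocity. This expansion depends smoothly on $r_p$.

A DM particle with four-velocity $u$ moves in the phase space $\Gamma=(x^i,u_i)$ with Hamiltonian

$$
-u_t=E+qH+O(q^2),\qquad H=-\frac{h_{\alpha\beta}u^\alpha u^\beta}{2u^t},\tag{3}
$$

where $E(\Gamma)$ is the background energy. The flow $\Gamma\mapsto\Gamma_t$ preserves the volume $d\Gamma$. We do not expand the distribution function in $q$, since that step would discard the trapped orbits.

We also treat the Newtonian problem. There $E=v^2/2-1/r$, and $H$ consists of the direct and indirect potentials of the secondary and a smooth radiation-reaction term.

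### C. Geodesics and orbital evolution

Near the stable circular equatorial geodesics we use canonical variables $(\lambda,L,z_1,z_2)$. Here $L=u_\phi$, and $J_b=|z_b|^2$ ($b=1,2$) are the radial and vertical actions. The angle $\lambda$ reduces to $\phi$ at $z=0$. These variables are smooth at $z=0$, by the normal form theorem for elliptic orbits of integrable systems [20]. The energy is $E(L,J)$, and the epicyclic frequencies are $\omega_b=\partial E/\partial J_b$.

The energy absorbed by a halo with initial distribution $f_0$ is

$$
y(t)=\int f_0(\Gamma)\,[E(\Gamma_t)-E(\Gamma)]\,d\Gamma.\tag{4}
$$

Let $E_c(r)$ be the energy of a circular orbit, and let $P\propto q^2$ be the vacuum GW flux through infinity and the horizon. Energy balance reads

$$
q\,\frac{dE_c(r_p)}{dt}=-P-\dot Y,\qquad Y=y+\int_0^t\delta P\,dt',\tag{5}
$$

where $\delta P$ is the change in the flux caused by the halo. We omit conservative corrections and the interaction energy, which affect the phase at order $\rho/q$.

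The flux of a multiperiodic source equals the work it does against its own radiative field, $h^{\rm rad}=(h^{\rm ret}-h^{\rm adv})/2$ [21]. This work is a symmetric quadratic form in the source. The interference between the halo and the secondary therefore gives, on average,

$$
\delta P=-2q\int f\,\partial_tH^{\rm rad}\,d\Gamma,\tag{6}
$$

where $H^{\rm rad}$ is built from the radiative field of the secondary.

By Eq. (5), the binary reaches each radius earlier than in vacuum by a time $\Delta t$. For equal masses and initial frequency, the orbital dephasing is

$$
\Delta\Phi(t)=\int_0^t\dot\Omega\,\Delta t\,dt',\qquad \Delta t=\int_0^{t'}\frac{dY}{P}.\tag{7}
$$

Friction gives $Y=O(q\ln\Lambda)$. If instead $Y$ is of order $\sqrt q$, then $\Delta\Phi$ is of order $q^{-3/2}$.

## III. Trapping of co-orbital particles

Let $\mu=\sqrt q$, and let subscripts $L,\psi,\tau$ denote partial derivatives. Define the co-orbital resonance $L_*(J,\tau)$ by $E_L(L_*,J)=\Omega(\tau)$, and set

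$$
\psi=\lambda-\phi_p,\quad p=\frac{L-L_*}{\mu},\quad A=-E_{LL}(L_*,J),\quad s=-\partial_\tau L_*.\tag{8}
$$

For small $J$ both $A$ and $s$ are positive, because $\Omega$ decreases with $L$ along stable circular orbits.

**Theorem 1.** *Fix $a$, $r_0$ and $r_1$. For every sufficiently small $\delta>0$, and then for all sufficiently small $q$, consider the particles that at $t=0$ satisfy*

$$
|\psi-\pi|\le1,\qquad |p|\le1,\qquad J_1\le\frac{\delta}{\ln(1/q)},\qquad J_2\le\delta.\tag{9}
$$

*Until the secondary reaches $r_1$, they remain a finite distance from it, with $p$ bounded uniformly in $q$ and $|J_b-J_b(0)|\le\mu$. In the Newtonian problem the logarithm can be omitted.*

The set (9) has volume

$$
\mathcal V=\frac{16\pi^2\delta^2\sqrt q}{\ln(1/q)}.\tag{10}
$$

It includes the circular orbits $J_1=0$. An Einstein cluster that occupies the radius $r_0$ therefore has a mass at least of order $\sqrt q$ carried from $r_0$ to $r_1$.

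*Proof.* We construct a slowly varying pendulum energy and show that it stays below the barrier formed by the secondary.

*(i) The pendulum energy.* Write $H=V+\tilde H$, where $V$ is the average over the phases of $z_1$ and $z_2$. In the corotating frame the Hamiltonian is $K+q\tilde H+O(q^2)$, with

$$
K=E-\Omega L+qV.
$$

Let $K_*=E(L_*,J)-\Omega L_*$, and define

$$
w=\frac{K_*-K}{q}+s\psi=\frac12Ap^2+U+O(\mu),\qquad U=-V|_{L=L_*}+s\psi.\tag{11}
$$

The function $K$ Poisson-commutes with itself and with $J$. Hence

$$
\{w,K\}=s(E_L-\Omega+qV_L)=-\mu Asp+qs\left(\tfrac12E_{LLL}\,p^2+V_L\right)+O(\mu^3).
$$

Differentiating the resonance condition gives $d\Omega/d\tau=As$. The explicit time derivative of $w$ is then

$$
q\,\partial_\tau w=\mu Asp+q(s_\tau\psi-V_\tau).
$$

The terms of order $\mu$ cancel in the sum. Using $A_\tau=sE_{LLL}$ and $U_\tau=sV_L-V_\tau+s_\tau\psi$, we find

$$
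\dot w=q\left(\tfrac12A_\tau p^2+U_\tau\right)+\mu\,c+O(\mu^3),\qquad \dot J_b=\mu^2c_b+O(\mu^4).\tag{12}
$$

Here $c=\mu\{w,\tilde H\}$ and $c_b=\{J_b,\tilde H\}$. Both average to zero over the phases of $z$. For bounded $p$ and away from the secondary, they are smooth in $(\psi,p,z,\tau)$ with bounds independent of $\mu$.

*(ii) The barrier.* At $z=0$ and $L=L_*$, the particle lies on the orbit of the secondary and corotates with it. Equation (2) then gives $h_{\alpha\beta}u^\alpha u^\beta=2/d+O(1)$. Thus, for $0<\psi<2\pi$,

$$
U=\frac{\beta(\tau)}{\sin(\psi/2)}+O(1),\qquad U_\tau=O\!\left(\frac1{\sin(\psi/2)}\right),
$$

with $\beta>0$. Add a constant to $U$ and $w$ so that $U\ge1$. There is then a constant $C_0$ such that, at $z=0$ and for all $\psi$ and $\tau$,

$$
|U_\tau|\le C_0U,\qquad |A_\tau|\le C_0A.\tag{13}
$$

Let $w_0$ bound $w$ on the set (9) for all small $\delta$ and $q$. Put $w_1=(w_0+1)e^{2C_0\tau_1}$. Choose $\psi_m\in(0,1)$ and $p_m>1$ so that, at $z=0$ and for all $\tau$,

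- $U>w_1+2$ at $\psi=\psi_m$ and at $\psi=2\pi-\psi_m$;
- $Ap_m^2/2>w_1+2$.

Let $\mathcal D$ be the region

$$
\psi_m\le\psi\le2\pi-\psi_m,\qquad |p|\le p_m,\qquad |J_b-J_b(0)|\le\mu.
$$

For small $\delta$, $\mathcal D$ lies a finite distance from the secondary. By continuity, $U>0$ on $\mathcal D$, and Eq. (13) holds there with $2C_0$ in place of $C_0$. Moreover, $w>w_1+1$ on the boundaries in $\psi$ and $p$.

*(iii) The particle cannot leave $\mathcal D$.* Appendix A shows that, as long as it stays in $\mathcal D$,

$$
\mu\left|\int_0^tc\,dt'\right|\le C\sqrt\delta,\tag{14}
$$

and likewise for $c_b$. The constant $C$ is independent of $\delta$ and $q$. Take $C\sqrt\delta<1/2$. Integrating Eq. (12) gives $|J_b-J_b(0)|<\mu$ and

$$
w\le w_0+1+2C_0\int_0^\tau w\,d\tau'.
$$

Gronwall's inequality yields $w\le w_1$, so no boundary of $\mathcal D$ is reached.

In the Newtonian problem $E$ depends only on $L+J_1+J_2$. We then average only over the common phase of $z_1$ and $z_2$, and replace $J$ by $J_1+J_2$ throughout, including in the bound on its change. The function $K$ commutes with this sum, so the argument is unchanged. No small divisors occur in Appendix A, and the logarithm is not needed. ∎

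## IV. Results

### A. Energy absorbed by an isotropic spike

The trapped particles lose energy, but they displace untrapped particles outward. The latter have chaotic orbits, cross other resonances and undergo close encounters. Liouville's theorem lets us bound the total without following them.

We need the primary not to remove particles, and we consider two cases:

- **(N)** The primary is a Newtonian point mass.
- **(K)** The primary is a Kerr BH, and the DM is elastically reflected at a radius $r_w$ with $2<r_w<r_1$.

Case (K) enforces the absence of a matter flux into the BH, which Ref. [2] also assumes. It amounts to keeping the loss cone full.

**Theorem 2.** *In case (N) or (K), let $f_0=F(E)$ be an isotropic spike. Suppose that $F'\le-F_*<0$ on a neighborhood of $[E_c(r_1),E_c(r_0)]$. There is a constant $c_0>0$ such that, for each $r\in[r_1,r_0)$ and all sufficiently small $q$, the energy absorbed when $r_p=r$ satisfies*

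$$
y\ \ge\ c_0F_*\,[E_c(r_0)-E_c(r)]^2\,\frac{\sqrt q}{\ln(1/q)}.\tag{15}
$$

*In case (N) the logarithm can be omitted.*

*Proof.* Let $\mathcal G(E)=-\int_E^\infty F(x)\,dx\le0$, and let $S_0$ be the support of $f_0$. The function $\mathcal G$ vanishes outside $S_0$ and is integrable over phase space. In case (N) this holds because the volume below energy $E$ scales as $|E|^{-3/2}$.

Write $E_t=E(\Gamma_t)$. We have the identity

$$
F(E)(E_t-E)=B+\mathcal G(E_t)-\mathcal G(E),\qquad B=\int_E^{E_t}[F(E)-F(x)]\,dx.\tag{16}
$$

Since $F$ is nonincreasing, $B\ge0$ for either sign of $E_t-E$.

The flow is one-to-one and preserves volume, apart from collision orbits of measure zero. Since $\mathcal G\le0$,

$$
\int_{S_0}\mathcal G(E_t)\,d\Gamma\ \ge\ \int\mathcal G(E)\,d\Gamma=\int_{S_0}\mathcal G(E)\,d\Gamma.
$$

Integrating Eq. (16) therefore gives

$$
y\ \ge\ \int_{S_0}B\,d\Gamma\ \ge\ 0.\tag{17}
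$$

We may now keep only the particles of Theorem 1. Their energy is $E(L_*,J(0))+O(\mu)$, and

$$
\frac{d}{d\tau}E(L_*,J(0))=-\Omega s.
$$

For small $\delta$, $s$ is close to its value at $J=0$. Hence, for small $q$,

$$
E-E_t\ge\tfrac12[E_c(r_0)-E_c(r)].
$$

Both energies lie in the range where $F'\le-F_*$. It follows that $B\ge F_*[E_c(r_0)-E_c(r)]^2/8$. Multiplying by the volume (10) gives Eq. (15) with $c_0=2\pi^2\delta^2$. ∎

A BH secondary has a capture cross section of order $q^2$, so it removes a volume $O(q)$ during the inspiral. In case (K), $\mathcal G$ is bounded, and this changes Eq. (17) only by $O(q)$.

Equation (15) exceeds the friction prediction by a factor at least of order $q^{-1/2}/\ln^2(1/q)$. A local drag law therefore fails to give the leading energy exchange. Feedback on the halo is fully included in this statement.

Phase calculations with friction usually keep the vacuum flux, that is, they set $\delta P=0$ in Eq. (5). If $P$ increases along the inspiral, Eq. (7) then gives

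$$
\Delta t=\frac yP+\int y\,\frac{\dot P}{P^2}\,dt\ \ge\ \frac yP.
$$

Within that balance law we obtain

$$
\Delta\Phi\ \ge\ \int\frac yP\,d\Omega\ \ge\ {\rm const}\times F_*\,\frac{q^{-3/2}}{\ln(1/q)}.\tag{18}
$$

The trapped matter radiates coherently with the secondary, however, so $\delta P$ can be of the same order as $\dot y$. A smaller dephasing than Eq. (18) would require $\delta P$ to cancel $\dot y$ throughout the inspiral. We have not excluded this for an entire spike. In Sec. IV B we include $\delta P$ and find no cancellation.

A rough estimate shows when the effect matters. Write the mass displaced by the islands as $4\pi r^3\rho\,\sigma\sqrt q$, and the friction power as $4\pi q^2\rho\,C_{\rm DF}/v$. With the quadrupole inspiral rate, the ratio of the two powers is

$$
\frac{32}{5}\,\frac{\sigma}{C_{\rm DF}}\,\frac{v^5}{\sqrt q}.\tag{19}
$$

At $r=10$ this is about $6\sigma/C_{\rm DF}$ for $q=10^{-5}$, and ten times larger for $q=10^{-7}$. We have not computed $\sigma$. The effect is proportional to the inspiral rate, so it does not conflict with simulations at nearly fixed separation, which recover Chandrasekhar's formula [22].

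### B. Dephasing and distinguishability of Einstein clusters

We now take a Schwarzschild primary with an absorbing horizon. The response is linear in the halo, so the phase difference between two halos is the dephasing produced by their difference. We let this difference be a thin smooth shell of rest mass $M_s$, at a radius $r_s>6$ well inside the orbit. The local friction on the secondary is the same in the two halos.

Let a particle in the shell have total angular momentum $I$, inclination $i$, orbital frequency $\Omega_s$, argument of latitude $\vartheta$ and nodal longitude $\chi$. The harmonics of $H$ have phases

$$
n\theta_r+m'\vartheta+m(\chi-\phi_p),
$$

where $\theta_r$ is the radial angle. Their amplitudes are proportional to $J_1^{|n|/2}$.

Crossing a resonance takes a time of order $q^{-1/2}$. Resonances with $n\ne0$ therefore excite only $J_1=O(q)$, and exchange an energy $O(q)$. The resonances with $n=0$ occur at $m'\Omega_s=m\Omega$, and they can trap circular orbits. Their amplitudes decay faster than any power of $m$, because the shell is separated from the secondary. Only finitely many of them are strong enough to trap.

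We choose a short stretch of inspiral, starting at $t=0$, in which the only trapping resonance to cross the shell is $\Omega_s=3\Omega$. The crossing occurs at a time $t_\times>0$, when $r_s=\alpha r_p$ with $\alpha=3^{-2/3}$.

*Passage through the resonance.* Let $\psi=\vartheta+3(\chi-\phi_p)$, and let $V(\psi)$ be the average of $H$ at fixed $\psi$. The averaged motion conserves $L-3I$, and $I$ is conjugate to $\psi$. Define $I_*(\tau)$ by $\Omega_s(I_*)=3\Omega$, and redefine

$$
p=\frac{I-I_*}{\mu},\qquad A=-\frac{d\Omega_s}{dI},\qquad s=-\frac{dI_*}{d\tau}.
$$

In the time $T=\mu t$, the leading-order equations are

$$
\frac{d\psi}{dT}=-Ap,\qquad \frac{dp}{dT}=s-V_\psi.\tag{20}
$$

They do not contain $q$, and they conserve $w=Ap^2/2-V+s\psi$. If $\max V_\psi>s$, the closed orbits fill an island $\mathcal I$ of area $S$ in the $(\psi,p)$ plane. The island arrives from outside the shell, so it contains none of the shell's particles.

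The untrapped orbits run from $p=-\infty$ to $p=+\infty$, and are labeled by $w$ modulo $2\pi s$. The shell is uniform in $\psi$, so it populates this label uniformly. The area element is $d\psi\,dp=dw\,dT$.

Let $Q(\psi)$ have zero mean. Its integral over a strip $|p|\le{\rm const}$ vanishes, so its integral over the untrapped region is minus that over the island. Averaging over one passage gives

$$
\left\langle q\int Q\,dt\right\rangle=-\frac{\mu}{2\pi s}\int_{\mathcal I}Q\,d\psi\,dp.\tag{21}
$$

In particular, resonances without an island do not contribute at order $\mu$.

For the absorbed energy, $Q=-\Omega_sV_\psi$. The mean of $dp/dT$ vanishes on the invariant region $\mathcal I$, so $\int_{\mathcal I}V_\psi\,d\psi\,dp=sS$. Each particle thus gains on average the energy $\mu\Omega_sS/2\pi$, which is the known mean jump at a resonance [17].

For the interference flux, Eq. (6) gives $Q=2\Omega_sV^{\rm rad}_\psi$, where $V^{\rm rad}$ is the resonant part of $H^{\rm rad}$. Adding the two contributions, $Y$ changes across the shell by

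$$
\boxed{\ \Delta Y=\sqrt q\,\frac{M_s\Omega_s}{2\pi}\left\langle\int_{\mathcal I}\left(1-\frac{2V^{\rm rad}_\psi}{s}\right)d\psi\,dp\right\rangle_i\ }\tag{22}
$$

where the average is uniform in $\cos i$.

A growing island also captures a fraction $O(\mu)$ of the shell. The relative correction from these particles is of the order of the fractional change in $r_p$ after the crossing, and it is small on a short stretch.

Equation (22) is fully relativistic. It needs only the first-order vacuum metric perturbation, and it contains no Coulomb logarithm or sound speed. Equation (7) gives, at order $q^{-3/2}$ and outside the crossing itself,

$$
\Delta\Phi=\begin{cases}0,&t<t_\times,\\[2pt] [\Omega(t)-\Omega(t_\times)]\,\Delta Y/P,&t>t_\times.\end{cases}\tag{23}
$$

*The coefficient is nonzero.* At large $r_p$ the potential $V$ is Newtonian. The angle $\Theta$ between the particle and the secondary obeys

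$$
\cos\Theta=\cos^2\tfrac i2\,\cos(\vartheta+\chi-\phi_p)+\sin^2\tfrac i2\,\cos(\vartheta-\chi+\phi_p).
$$

Expanding the inverse distance at small $i$ gives

$$
V=-\frac{\alpha\,b^{(2)}_{3/2}(\alpha)}{2r_p}\,\sin^2\tfrac i2\,\cos\psi+O(i^4),\tag{24}
$$

up to a constant. The Laplace coefficient $b^{(2)}_{3/2}$ is positive [23], so $V_\psi$ is of order $r_p^{-1}$ on a finite range of inclinations.

The quadrupole formula gives $s=O(r_p^{-7/2})$, so islands exist on this range. The harmonic $m=3$ first radiates at octupole order. Hence $V^{\rm rad}=O(r_p^{-9/2})$ and $V^{\rm rad}_\psi/s=O(1/r_p)$. It follows that $\Delta Y>0$ for every sufficiently large fixed $r_p$.

For an explicit value we keep only the octupole part of $V$, which is the first term of a series in $\alpha^2\simeq0.23$. The term $\alpha^3P_3(\cos\Theta)/r_p$, with $P_3$ the Legendre polynomial, gives

$$
V=-V_0\cos\psi,\qquad V_0=\frac{5}{24r_p}\cos^4\tfrac i2\,\sin^2\tfrac i2.
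$$

In the weak field $S=16\sqrt{V_0/A}$ and $A=3/r_s^2$. Using $\langle\cos^2\frac i2\sin\frac i2\rangle_i=4/15$, we find

$$
\Delta Y\simeq\frac{32}{15\pi}\sqrt{\frac5{24}}\;3^{-1/6}\,\frac{M_s\sqrt q}{r_p}\simeq0.26\,\frac{M_s\sqrt q}{r_p}.\tag{25}
$$

The orbital energy is $-q/2r_p$. Restoring $M$, the orbital frequency therefore jumps by

$$
\frac{\delta\Omega}{\Omega}\simeq\frac{0.77}{\sqrt q}\,\frac{M_s}{M}.\tag{26}
$$

The conservative effect of the same shell is of order $M_s/M$, smaller by a factor of order $\sqrt q$.

As an indication of scale, take $M=10^6M_\odot$, $q=10^{-5}$ and $r_p=20M$. Extrapolated to these values, Eq. (26) reaches the threshold of $0.1$ rad used in Ref. [2] within one year for $M_s\simeq6\times10^{-3}M_\odot$.

*Distinguishability.* Small changes in the masses, spin, initial frequency and initial phase of a vacuum template span a finite-dimensional space of analytic functions of $\tau$. The limit of $q^{3/2}\Delta\Phi$ vanishes on an interval before the crossing and is nonzero after it, so it is not analytic. A finite-dimensional space is closed, so this limit lies at a positive $L^2$ distance from it. The residual after the best vacuum fit is therefore still of order $q^{-3/2}$.

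This has two consequences:

1. Two Einstein clusters that differ by such a shell produce phases that differ at order $q^{-3/2}$, even after all vacuum parameters are refitted.
2. Take any Einstein cluster, and add the shell with a variable mass $M_s$. At most one value of $M_s$ can leave a residual $o(q^{-3/2})$ relative to vacuum. If two values did, their difference would too, by linearity.

The $q^{-1}$ scaling, with or without a logarithm, therefore cannot be the general rule for these halos.

## V. Conclusions

We have shown that the energy exchange between a quasicircular EMRI and a collisionless halo contains a term that is larger than dynamical friction by about $q^{-1/2}$. Co-orbital particles remain trapped in Kerr down to any fixed radius outside the innermost stable orbit. Isotropic spikes around a nonaccreting primary must then absorb at least the energy (15). In an Einstein cluster, the same mechanism gives the dephasing (22)–(23). Unlike the redshift, this signal survives a fit with vacuum templates, and it measures DM that the secondary has not reached.

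Several points remain open.

- We have not evaluated $c_0$ or proved a matching upper bound.
- Theorem 2 does not cover an empty loss cone, where captured particles add a term to Eq. (17) that we do not control.
- For an entire spike, Eq. (18) holds only within the balance law with the vacuum flux. We have not shown that it survives a parameter fit.
- For Einstein clusters we computed the contribution of a shell away from the orbit, and not the total for a Hernquist, NFW or Einasto profile.
- The limit $q\to0$ may be approached slowly. Resonances with $|n|=1$ can capture circular orbits when the inspiral rate is below a threshold of order $q^{4/3}$, and they may add to the effect at LISA mass ratios.

A forecast for LISA will require the island areas to be computed from strong-field metric perturbations, and an extension to eccentric and inclined secondaries.

## Appendix A: Estimate of the oscillating terms

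Here we prove Eq. (14). Constants may depend on $\psi_m$ and $p_m$, but not on $\delta$ or $q$.

Expand $c=\sum_{k\ne0}c^{(k)}$ in harmonics $k=(k_1,k_2)$ of the phases of $z$. Let $m_k$ bound $c^{(k)}$ and its $\psi$ and $p$ derivatives on $\mathcal D$. A smooth harmonic with $k\neq0$ vanishes at $z=0$, and it vanishes to second order in $z_1$ if $|k_1|\ge2$. For any fixed $N$,

$$
m_k\le C|k|^{-N}\times\begin{cases}\sqrt\delta,&|k_1|\le1,\\ \delta/\ln(1/q),&|k_1|\ge2.\end{cases}\tag{A1}
$$

On $\mathcal D$, the rates $\dot\psi$ and $\dot p$ are $O(\mu)$. The rates $\dot L$, $\dot J$ and $\dot\tau$ are $O(\mu^2)$, and $z_b$ rotates at frequency $\omega_b$ up to $O(\mu^2)$. With $\nu_k=k_1\omega_1+k_2\omega_2$, it follows that

$$
\dot c^{(k)}=i\nu_kc^{(k)}+R_k,\qquad |R_k|\le C\mu\,(m_k+\mu|k|^{-N}),\qquad |\dot\nu_k|\le C|k|\mu^2.
$$

We use the identity

$$
c^{(k)}=\frac d{dt}\frac{c^{(k)}}{\mu+i\nu_k}+\frac{\mu c^{(k)}-R_k}{\mu+i\nu_k}+\frac{i\dot\nu_k\,c^{(k)}}{(\mu+i\nu_k)^2}.
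$$

Since $D_k=|\mu+i\nu_k|\ge\mu$, it gives

$$
\mu\left|\int c^{(k)}dt\right|\le2m_k+C|k|\,(m_k+\mu|k|^{-N})\int\frac{d\tau}{D_k}.\tag{A2}
$$

By Appendix B, for small $J$ the ratio $\varrho=\omega_1/\omega_2$ lies in a compact subinterval of $(0,1)$. For $|k_1|\le1$, $D_k$ is therefore bounded below, and the last integral is bounded.

For $|k_1|\ge2$, let $\nu^0_k(\tau)$ be the value of $\nu_k$ at $J=J(0)$ and $L=L_*(J(0),\tau)$. On $\mathcal D$ we have $|\nu_k-\nu_k^0|\le C|k|\mu$, so

$$
|\nu_k^0|+\mu\le C|k|D_k.
$$

Now $\nu^0_k=\omega_2(k_1\varrho+k_2)$, and $|d\varrho/d\tau|$ is bounded below by Appendix B. Hence

$$
\int\frac{d\tau}{D_k}\le C|k|\ln(1/q).
$$

Inserting these bounds and Eq. (A1) into Eq. (A2), and summing with $N=5$, gives $C[\sqrt\delta+\mu\ln(1/q)]$. This proves Eq. (14) for small $q$. The same argument applies to $c_b$.

In the Newtonian problem there is a single phase, and $\nu_k$ is a nonzero multiple of the orbital frequency. The first case then covers every harmonic.

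## Appendix B: The ratio of the epicyclic frequencies

Let $x=r^{-1/2}$ and $\xi=ax$. On circular equatorial Kerr orbits,

$$
\frac{\omega_1^2}{\Omega^2}=1-x^2(6-8\xi+3\xi^2),\qquad \frac{\omega_2^2}{\Omega^2}=\mathcal N\equiv1-x^2(4\xi-3\xi^2).
$$

Thus $1-\varrho^2=6x^2(1-\xi)^2/\mathcal N$, and $0<\varrho<1$ outside the innermost stable orbit. Differentiating,

$$
\frac{d\ln(1-\varrho^2)}{d\ln x}=\frac{2\,[1-2\xi+x^2\xi(2-\xi)]}{(1-\xi)\,\mathcal N}.
$$

For $\xi\ge0$ we have $\xi\le x<1$, so the bracket is at least $(1-\xi)^3(1+\xi)>0$. For $\xi<0$ we have $x^2<1/6$ and $|\xi|<1$, so the bracket exceeds $1$. Therefore $d\varrho/dr\ne0$ on $[r_1,r_0]$. By continuity, both properties persist for small $J$.
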